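\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\U{\mathbb{U}}
\def\Z{\mathbb{Z}}
\def\ovQ{\overline{\Q}}
\newcommand{\house}[1]{\overline{\left|#1\right|}}

\begin{document}

\title[Bounded house in semigroup orbits]
{An elementary proof of the Ostafe--Young theorem on algebraic integers of bounded house in semigroup orbits}
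\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ostafe and Young proved a finiteness theorem for the points in the cyclotomic closure of a number field whose orbit under a polynomial semigroup meets the algebraic integers of bounded house. We give a short, self-contained proof, based on Parseval's identity, the pigeonhole principle and a comparison of two coefficients of a Laurent polynomial. It does not use Loxton's theorem, the torsion points theorem or the Fuchs--Zannier theorem on lacunary compositions. The same argument proves their theorem on cyclotomic preperiodic points, in an effective form.
\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}

Let $\K$ be a number field and let $\cF=\{f_1,\ldots,f_s\}\subset\K[X]$ consist of polynomials of degrees $d_i\ge2$. For $k\ge 0$ and $\alpha\in\ovQ$ we write
$$
f_{i_1\ldots i_k}=f_{i_k}\circ\cdots\circ f_{i_1},\qquad
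\cF_k(\alpha)=\{f_{i_1\ldots i_k}(\alpha)\mid 1\le i_1,\ldots,i_k\le s\},
$$
the empty composition being $X$. The sets $\cF_k(\alpha)$ are the levels of the orbit of $\alpha$ under the semigroup generated by $\cF$.

For $s=1$, Dvornicich and Zannier~\cite{DZ} showed that the cyclotomic closure of $\K$ contains only finitely many preperiodic points, apart from the power and Chebyshev cases. Ostafe~\cite{Ost} adapted their method to orbits that contain a root of unity, and Chen~\cite{Chen} to orbits that contain an algebraic integer of bounded house. Ostafe and Young~\cite{OY} then extended these results to every $s$.

The proof in~\cite{OY} depends on three substantial theorems. Loxton's theorem~\cite{Loxt}, as extended in~\cite{DZ}, writes a cyclotomic integer of bounded house as a short sum of roots of unity. The torsion points theorem~\cite{Laurent}, applied through~\cite[Theorem~1]{DZ} and~\cite[Theorem~2.5]{Chen}, turns infinitely many such sums into an identity between Laurent polynomials. The theorem of Fuchs and Zannier~\cite{FZ} on compositions with few terms, followed by a lemma on iterates from~\cite{GTZ}, rules out this identity.

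The first two theorems also underlie the recent work of Ji, Xie and Zhang~\cite{JXZ} and of Ingram and Mello~\cite{IM}. For a single map, Ferraguti and Pagano~\cite{FP} have now obtained much stronger results, over the maximal abelian extension of $\K$, from equidistribution and the classification of periodic curves; see also Ji, Song and Xie~\cite{JSX}.

Here we prove the theorem of Ostafe and Young without any of these tools. We keep the plan of passing from numbers to Laurent polynomials, and make two changes. First, a \emph{single} point of large conductor already yields a Laurent polynomial $S$, by an expansion at one prime and the pigeonhole principle. Secondly, we look at the \emph{size} of the coefficients of the images of $S$ rather than their number. These coefficients stay bounded. On the other hand, once a Laurent polynomial has two terms with positive exponents, applying $f_i$ multiplies the ratio of its top two coefficients by $d_i$. This cannot go on for long.

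Besides basic Galois theory and valuation theory, we use without proof only that $\Q(\zeta_n)$ has degree $\varphi(n)$ and ring of integers $\Z[\zeta_n]$, and that a number field has finitely many integers of bounded house.

\subsection{Notation, conventions and definitions}

We regard $\ovQ$ as a subfield of $\C$, and write:
\begin{itemize}
\item[$\diamond$] $\U$ for the group of roots of unity, and $\zeta_n=\exp(2\pi i/n)$;
\item[$\diamond$] $\K^c=\K(\U)$ and $\K_n=\K(\zeta_n)$;
\item[$\diamond$] $\cO_\LL$ for the ring of integers of a number field $\LL$;
\item[$\diamond$] $\house{\alpha}$ for the \emph{house} of $\alpha$, the largest modulus of its conjugates over $\Q$;
\item[$\diamond$] $\cH_A$ for the set of algebraic integers $\alpha$ with $\house{\alpha}\le A$;
\item[$\diamond$] $T_d=X^d-dX^{d-2}+\cdots$ for the Chebyshev polynomial, which satisfies $T_d(X+X^{-1})=X^d+X^{-d}$.
\end{itemize}

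A point $\beta$ is \emph{periodic} if $\beta\in\cF_k(\beta)$ for some $k\ge1$. As in~\cite{OY}, we put
\begin{align*}
\cS_A(\cF)&=\{\alpha\in\K^c\mid \cF_k(\alpha)\cap\cH_A\ne\emptyset\text{ for some }k\ge1\},\\
\Pi(\cF)&=\{\alpha\in\ovQ\mid \cF_k(\alpha)\text{ contains a periodic point for some }k\ge0\}.
\end{align*}

\begin{definition}[{\cite[Definition~1.1]{OY}}]
\label{def:special}
The set $\cF$ is \emph{special} if one of the following holds for some linear polynomials $\ell,\ell',\ell''\in\ovQ[X]$:
\begin{itemize}
\item[(a)] some $f_i$ equals $\ell\circ X^{d_i}\circ\ell^{-1}$ or $\ell\circ(\pm T_{d_i})\circ\ell^{-1}$;
\item[(b)] for some $i\ne j$ we have $f_i=\ell'\circ P\circ\ell$ and $f_j=\ell^{-1}\circ Q\circ\ell''$, where $(P,Q)$ is $(X^{d_i},X^{d_j})$ or $(T_{d_i},T_{d_j})$.
\end{itemize}
Otherwise $\cF$ is \emph{non-special}.
\end{definition}

\subsection{Main results}

Our goal is the main theorem of Ostafe and Young \cite[Theorem~1.4]{OY}.

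\begin{theorem}
\label{thm:orb}
Suppose that $\cF$ is non-special, that $A\ge1$, and that each of the sets $f_i(\K^c)\cap\cH_A$ is finite. Then $\cS_A(\cF)$ is finite.
\end{theorem}

The proof also gives~\cite[Theorem~1.7]{OY}, whose case $s=1$ is the theorem of Dvornicich and Zannier.

\begin{theorem}
\label{thm:preper}
If $\cF$ is non-special, then $\Pi(\cF)\cap\K^c$ is finite.
\end{theorem}

Both are immediate consequences of Proposition~\ref{prop:key} below, in which all the constants can be computed from $\K$, $\cF$ and $A$.

\section{Preliminaries}

From now on $\K$, $\cF$ and $A\ge1$ are fixed.

\subsection{The size of elements in orbits}

We begin with the usual escape argument, as in~\cite[Section~2.3]{OY}, combined with Euler's classical way of clearing denominators.

\begin{lemma}
\label{lem:box}
There are a set $\cB\subset\K^c$, a non-zero $D\in\cO_\K$ and a positive integer $b$ such that:
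\begin{itemize}
\item[(i)] $\cB$ contains $\cH_A\cap\K^c$ and all periodic points in $\K^c$;
\item[(ii)] if $\alpha\in\K^c$ and $f_i(\alpha)\in\cB$ for some $i$, then $\alpha\in\cB$;
\item[(iii)] for all $n\ge 1$ and $\beta\in\cB\cap\K_n$, we have $D\beta\in\cO_\K[\zeta_n]$ and $2\,\house{D\beta}^{\,2}\le b$.
\end{itemize}
\end{lemma}

\begin{proof}
As $d_i\ge2$, for each place $p\le\infty$ of $\Q$ there is $R_p\ge1$ such that, for every extension $|\cdot|_v$ of $|\cdot|_p$ to $\ovQ$ and every $i$,
$$
|x|_v>R_p\quad\Longrightarrow\quad|f_i(x)|_v>|x|_v.
$$
We take $R_\infty\ge A$. For all but finitely many $p$, the coefficients of the $f_i$ are integral and their leading coefficients are units at every $v\mid p$; for these $p$ we take $R_p=1$. Then
$$
\cB=\{\beta\in\K^c\mid |\beta|_v\le R_p\text{ for all $p$ and all $v\mid p$}\}
$$
satisfies (i) and (ii). Moreover, $D_0\cB$ consists of algebraic integers for some positive integer $D_0$.

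Write $\K=\Q(\theta)$, where $\theta$ is an algebraic integer with minimal polynomial $\Psi$ over $\Q$. For $\gamma\in\cO_{\K_n}$ consider the polynomial
$$
\sum_\sigma\sigma(\gamma)\frac{\Psi(X)}{X-\sigma(\theta)},
$$
the sum being over the embeddings of $\K_n$ that fix $\Q(\zeta_n)$. Its coefficients are integers of $\Q(\zeta_n)$, and its value at $\theta$ is $\Psi'(\theta)\gamma$. Hence $\Psi'(\theta)\gamma\in\Z[\zeta_n,\theta]$. So (iii) holds with $D=D_0\Psi'(\theta)$ and any integer $b\ge2\,\house{D}^{\,2}R_\infty^2$.
\end{proof}

We keep $\cB$, $D$ and $b$ for the rest of the paper.

\subsection{Expansions in powers of one root of unity}

For $\gamma\in\ovQ$, let $\cM(\gamma)$ be the arithmetic mean of $|\sigma(\gamma)|^2$ and let $\cN(\gamma)$ be the geometric mean of $|\sigma(\gamma)|$. Here $\sigma$ runs over the embeddings into $\C$ of any number field containing $\gamma$. The function $\cN$ is multiplicative, and
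\begin{equation}
\label{eq:amgm}
1\le\cN(\gamma)^2\le\cM(\gamma)\qquad\text{for every algebraic integer }\gamma\ne0.
\end{equation}
The mean square identities in the next proof go back to Cassels~\cite{Cas}, and are also the starting point of~\cite{Loxt}. We need no induction over the prime factors of the conductor.

\begin{lemma}
\label{lem:parseval}
Let $\LL$ be a number field, $e\ge2$ an integer and $\zeta$ a root of unity with $\zeta^e\in\LL$ and $[\LL(\zeta):\LL]\ge e-1$.
\begin{itemize}
\item[(i)] Any $e-1$ of the numbers $1,\zeta,\ldots,\zeta^{e-1}$ are linearly independent over $\LL$.
\item[(ii)] Every $\beta\in\cO_\LL[\zeta]$ can be written as $\sum_{j=0}^{e-1}c_j\zeta^j$ with $c_j\in\cO_\LL$ and $\sum_j\cM(c_j)\le2\cM(\beta)$. In particular, at most $2\cM(\beta)$ of the $c_j$ are non-zero.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\beta=P(\zeta)$ with $P=\sum_{j=0}^{e-1}c_jX^j\in\cO_\LL[X]$. Parseval's identity for $\Z/e\Z$, averaged over all embeddings, gives
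\begin{equation}
\label{eq:parseval}
e\sum_{j}\cM(c_j)=\sum_{z^e=\zeta^e}\cM(P(z)).
\end{equation}
If $z$ is conjugate to $\zeta$ over $\LL$, then $\cM(P(z))=\cM(\beta)$. This settles the case $[\LL(\zeta):\LL]=e$.

Otherwise the minimal polynomial of $\zeta$ is $(X^e-\zeta^e)/(X-\eta)$ for a root of unity $\eta\in\LL$. Replacing $\zeta$ by $\zeta/\eta$ does not affect the lemma, so we may assume that $\eta=1$. Up to scalars, the only linear relation is then $1+\zeta+\cdots+\zeta^{e-1}=0$. This proves (i), and shows that $\beta=\sum_j(c_j-c_i)\zeta^j$ for each $i$. Expanding the squares and using~\eqref{eq:parseval}, we get
$$
\sum_{i,j}\cM(c_j-c_i)=2e\sum_j\cM(c_j)-2\cM(P(1))=2(e-1)\cM(\beta).
$$
So $\sum_j\cM(c_j-c_i)\le2\cM(\beta)$ for some $i$. In both cases, the last assertion of (ii) follows from~\eqref{eq:amgm}.
\end{proof}

\subsection{Lifting a point to a Laurent polynomial}

Fix $m\ge 1$ such that $\K\cap\Q(\U)\subseteq\Q(\zeta_m)$. When $m\mid n$, the degree $[\K_n:\Q(\zeta_n)]=[\K:\K\cap\Q(\U)]$ does not depend on $n$. Hence, if $m\mid n$ and $e$ is either a prime or a power of a prime dividing $n$, then
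\begin{equation}
\label{eq:degree}
[\K_{ne}:\K_n]=\varphi(ne)/\varphi(n)\ge e-1.
\end{equation}

We now use Dirichlet's pigeonhole argument to make the exponents in Lemma~\ref{lem:parseval} so small that sums of a few of them do not wrap around modulo $e$. In additive combinatorics this device is known as rectification; see~\cite{BLR}.

\begin{lemma}
\label{lem:lift}
Let $t$ be a positive integer, and put
\begin{equation}
\label{eq:N0}
E=(4t)^b,\qquad N_0=m\cdot\operatorname{lcm}(1,2,\ldots,E^2).
\end{equation}
For every $\alpha\in\cB\setminus\K_{N_0}$ there is a non-constant $S\in\ovQ[X,X^{-1}]$ with the following property. If $g\in\K[X]$, $\deg g\le t$ and $g(\alpha)\in\cB$, then every coefficient $a$ of $D\cdot g(S)$ is an algebraic integer with $\cM(a)\le b$.
\end{lemma}

\begin{proof}
Let $N$ be the least positive multiple of $m$ with $\alpha\in\K_N$. Since $N\nmid N_0$, some prime power $p^k>E^2$ divides $N/m$. Put $e=p$ if $k=1$ and $e=p^{k-1}$ otherwise, and let $n=N/e$. Then $e>E$ and $m\mid n$. By~\eqref{eq:degree}, Lemma~\ref{lem:parseval} applies to $\LL=\K_{nh}$ and $\zeta=\zeta_{Nh}$ for every $h\ge1$.

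Its case $h=1$, together with Lemma~\ref{lem:box}(iii), gives
$$
D\alpha=\sum_{j\in J}c_j\zeta_N^j,\qquad c_j\in\K_n,\quad\#J\le b.
$$
Cut $[0,1)^J$ into at most $E$ half-open cubes of side $1/(4t)$. Two of the $E+1$ points $(hj/e\bmod1)_{j\in J}$, $0\le h\le E$, lie in the same cube. Subtracting them, we find an integer $h$ with $1\le h\le E$ and integers $q_j,r_j$ such that
$$
hj=eq_j+r_j,\qquad|r_j|<\frac{e}{4t}\qquad(j\in J).
$$
Put $\xi=\zeta_{Nh}$, so that $\xi^h=\zeta_N$ and $\xi^e=\zeta_{nh}$, and define
$$
S=D^{-1}\sum_{j\in J}c_j\zeta_{nh}^{q_j}X^{r_j}\in\K_{nh}[X,X^{-1}].
$$
Then $S(\xi)=\alpha$. As $nh<N$, the minimality of $N$ shows that $\alpha\notin\K_{nh}$. Thus $S$ is not constant.

Now let $g$ be as in the statement. Then $D\cdot g(S)=\sum_{|r|<e/4}a_rX^r$ with $a_r\in\K_{nh}$, and so
$$
Dg(\alpha)=\sum_{|r|<e/4}a_r\xi^r.
$$
The exponents here are distinct modulo $e$. Since $g(\alpha)\in\cB\cap\K_{Nh}$, Lemmas~\ref{lem:box}(iii) and~\ref{lem:parseval}(ii) give a second expansion of $Dg(\alpha)$ in powers of $\xi$. It has at most $b$ non-zero terms, and its coefficients $c$ are integers of $\K_{nh}$ with $\cM(c)\le b$. Together the two expansions involve at most $e/2+1+b$ classes of exponents modulo $e$. This number is less than $e$, because $e>4^b\ge2b+2$. By Lemma~\ref{lem:parseval}(i), the expansions agree class by class. Hence each $a_r$ is one of the coefficients $c$ times a power of $\zeta_{nh}$.
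\end{proof}

\subsection{Laurent polynomials and special sets}

The next lemma corresponds to the case analysis in~\cite[Section~3.1]{OY}, which we follow. We allow unequal positive and negative exponents, and compare coefficients where~\cite{OY} appeals to~\cite{GTZ}.

\begin{lemma}
\label{lem:special}
Let $S\in\ovQ[X,X^{-1}]$ be non-constant, let $1\le i_1,i_2,i_3\le s$, and put $S_k=f_{i_1\ldots i_k}(S)$. Suppose that each of $S_0,S_1,S_2,S_3$ has at most one term with positive exponent and at most one with negative exponent. Then $\cF$ is special.
\end{lemma}

\begin{proof}
Replacing $X$ by $X^{-1}$ if necessary, write $S_0=aX^u+a'X^{-w}+c_0$ with $a\ne0$ and $u,w\ge1$. Suppose that $a'\ne0$. If $\lambda X^d$ is the leading term of $f_{i_1}$, then
$$
S_1=\lambda(aX^u)^d+\lambda(a'X^{-w})^d+c_1
$$
for some constant $c_1$. Choose $x$ with $ax^{u+w}/a'=w/u$. Then $S_0'(x)=0$, so $S_1'(x)=0$ by the chain rule, and this reads $(w/u)^d=w/u$. Hence $u=w$, and by rescaling $X$ we may assume that $a=a'$.

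In all cases we now have $S_0=a(X^u+\varepsilon X^{-u})+c_0$ with $\varepsilon\in\{0,1\}$. Each $S_k$ is a polynomial if $\varepsilon=0$, and is invariant under $X\mapsto X^{-1}$ if $\varepsilon=1$. By hypothesis, therefore,
$$
S_k=\ell_k(X^{u_k}+\varepsilon X^{-u_k}),\qquad \ell_k=a_kX+c_k,\quad u_k=ud_{i_1}\cdots d_{i_k},
$$
with $a_k\ne0$. Writing $Q_d=X^d$ if $\varepsilon=0$ and $Q_d=T_d$ if $\varepsilon=1$, we obtain
\begin{equation}
\label{eq:chain}
f_{i_k}=\ell_k\circ Q_{d_{i_k}}\circ\ell_{k-1}^{-1},\qquad k=1,2,3.
\end{equation}
If $i_1\ne i_2$ or $i_2\ne i_3$, this gives condition (b) of Definition~\ref{def:special}.

Otherwise~\eqref{eq:chain} gives three expressions for one polynomial $f$, of degree $d$. Since $Q_d$ has no term in $X^{d-1}$, each of $c_0,c_1,c_2$ is the mean of the roots of $f$. Hence
$$
f(X+c_0)-c_0=a_1Q_d(X/a_0)=a_2Q_d(X/a_1).
$$
If $\varepsilon=0$, this is a monomial, so $f$ is conjugate to $X^d$. If $\varepsilon=1$, dividing the coefficient of $X^{d-2}$ by that of $X^d$ gives $-da_0^2=-da_1^2$, so $f=\ell_0\circ(\pm T_d)\circ\ell_0^{-1}$. Either way condition (a) holds.
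\end{proof}

\section{Proofs of main results}

\subsection{Points with a long path in $\cB$}

Let $M$ be the least integer with $2^{M-3}>b$, so that $M\ge4$. Let $N_0$ be given by~\eqref{eq:N0} with $t=(\max_id_i)^M$.

\begin{prop}
\label{prop:key}
Let $\cF$ be non-special. If $\alpha\in\K^c$ and $\cF_k(\alpha)$ meets $\cB$ for some $k\ge M$, then $\alpha$ belongs to the finite set $\cB\cap\K_{N_0}$.
\end{prop}

\begin{proof}
The set $\cB\cap\K_{N_0}$ is finite by Lemma~\ref{lem:box}(iii). Let $f_{i_1\ldots i_k}(\alpha)\in\cB$. By Lemma~\ref{lem:box}(ii), $f_{i_1\ldots i_j}(\alpha)\in\cB$ for $0\le j\le M$; in particular $\alpha\in\cB$.

Suppose that $\alpha\notin\K_{N_0}$. Take $S$ from Lemma~\ref{lem:lift} and put $S_j=f_{i_1\ldots i_j}(S)$. By~\eqref{eq:amgm}, every non-zero coefficient $\gamma$ of $DS_0,\ldots,DS_M$ satisfies
\begin{equation}
\label{eq:coeff}
1\le\cN(\gamma)\le\sqrt b.
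\end{equation}
By Lemma~\ref{lem:special}, some $S_j$ with $j\le3$ has two non-constant terms whose exponents have the same sign. Replacing $X$ by $X^{-1}$ if necessary, we have
$$
DS_j=aX^u+a'X^{u-r}+\text{lower terms},\qquad aa'\ne0,\quad0<r<u.
$$
Now $S_M$ is a polynomial in $S_j$ of degree $q\ge2^{M-3}>b$. The powers of $S_j$ below the $q$-th have degree at most $(q-1)u<qu-r$. So the top two terms of $S_M$ come from $S_j^q$ alone, and
$$
DS_M=cX^{qu}+c'X^{qu-r}+\text{lower terms},\qquad c\ne0,\quad\frac{c'}{c}=q\,\frac{a'}{a}.
$$
By~\eqref{eq:coeff},
$$
q=\frac{\cN(a)\,\cN(c')}{\cN(a')\,\cN(c)}\le b,
$$
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orb}}

Let $\alpha\in\cS_A(\cF)$, say $f_{i_1\ldots i_k}(\alpha)=\gamma\in\cH_A$ with $k\ge1$. Then $\gamma\in\cB$ by Lemma~\ref{lem:box}(i). If $k\ge M$, Proposition~\ref{prop:key} puts $\alpha$ in the finite set $\cB\cap\K_{N_0}$. If $k<M$, there are finitely many choices for $f_{i_1\ldots i_k}$, finitely many for $\gamma\in f_{i_k}(\K^c)\cap\cH_A$ by hypothesis, and hence finitely many for $\alpha$.\qed

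\subsection{Proof of Theorem~\ref{thm:preper}}

Take $A=1$ and let $\alpha\in\Pi(\cF)\cap\K^c$. The orbit of $\alpha$ contains a periodic point. This point lies in $\cB$ by Lemma~\ref{lem:box}(i), and it belongs to $\cF_k(\alpha)$ for arbitrarily large $k$. By Proposition~\ref{prop:key}, $\alpha\in\cB\cap\K_{N_0}$.\qed

\section{Final comments and questions}

The proof places $\Pi(\cF)\cap\K^c$ in a finite set that can be computed from $\K$ and $\cF$. It does the same for $\cS_A(\cF)$ once the finite sets $f_i(\K^c)\cap\cH_A$ are known. The integer $N_0$ is very large, and we have not tried to reduce it.

We have not revisited~\cite[Theorem~1.9]{OY}, on collisions between different branches of an orbit, whose proof is already a direct estimate.

Lemma~\ref{lem:lift} relies on the explicit generators of cyclotomic fields. In view of~\cite{FP}, where the case $s=1$ is settled, it is natural to ask the following.

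\begin{question}
Does Theorem~\ref{thm:preper} remain true when $\K^c$ is replaced by the maximal abelian extension of $\K$?
\end{question}

\end{document}
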